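\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thmi}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setting}[theorem]{Setting}
\numberwithin{equation}{section}
\newcommand{\Fs}{\mathscr F}
\newcommand{\Gs}{\mathscr G}
\newcommand{\Es}{\mathscr E}
\newcommand{\Os}{\mathscr O}
\newcommand{\Hs}{\mathscr H}
\newcommand{\R}{\mathcal R}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Ka}{\widehat{K^{\mathrm{alg}}}}
\newcommand{\red}{\operatorname{red}}

\title[Global decomposition in arbitrary dimension]{Global decomposition by the radii for $p$-adic differential equations in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

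\begin{document}

\begin{abstract}
Consider a vector bundle with integrable connection on a quasi-smooth Berkovich space of any dimension, two of whose consecutive radii of convergence differ at every point. We prove that the solutions with large radii form a global sub-connection, provided that the maximal polydisks are relatively compact or that the residue characteristic is zero. This extends the theorem of Poineau and Pulita for curves. Without these provisos the statement is false in dimension two. We also determine when the sub-connection is a direct summand, and show that on an affinoid space it is enough to separate the radii in codimension one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Over an ultrametric field, the Taylor solutions of a differential equation usually converge on disks of different sizes. Since Dwork, one expects a gap between two of these sizes to come from a sub-equation. Robba \cite{Ro} proved this at a generic point, and Dwork and Robba \cite{DR} on a neighborhood of it. Christol and Mebkhout \cite{CM} treated the Robba ring, and Kedlaya \cite{Ke,Ke15} disks and annuli. The global statement for curves is due to Poineau and Pulita \cite[Theorem 1]{PP}: on a quasi-smooth curve with a weak triangulation, an index that separates the radii at every point defines a global sub-equation.

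Their proof relies on two facts. The first is a dichotomy: a disk of convergence at $x$ is either generic, so that the Dwork--Robba theorem applies, or it is a neighborhood of $x$. The second is the continuity of all the radii \cite{Pu,PP15,Ke15}, which allows the local decompositions to be glued.

Less is known in higher dimension. Baldassarri and Di Vizio \cite{BDV} defined the first radius by means of concentric polydisks and studied its semicontinuity. Kedlaya and Xiao \cite{KX} obtained decompositions over differential fields and over polyannuli, by the spectral radii along the skeleton and under affinity assumptions on them. We know of no global theorem involving the non-spectral radii. The dichotomy above already fails on the bidisk. If $x$ is the Gauss point of a coordinate axis, a small polydisk centered at $x$ is neither generic nor a neighborhood of $x$.

This paper proves the global decomposition theorem in every dimension. Let $K$ be a complete ultrametric field of characteristic $0$, and let $X$ be a connected, separated, quasi-smooth $K$-analytic space. The role of the triangulation is played by a \emph{system of polydisks} (cf. Definition \ref{def:system}). It attaches a \emph{maximal polydisk} $D(t)\subseteq X_\Omega$ to each geometric point $t\in X(\Omega)$. Weak triangulations of curves give such systems, as do smooth, strictly semistable and strictly polystable formal models. Every smooth projective variety and every quasi-smooth strictly affinoid space carries one.

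Let $\Fs$ be a vector bundle of rank $r$ on $X$ with an integrable connection. Its horizontal sections on the polydisks concentric to $D(t)$ define radii
\[
0<\R_1(x,\Fs)\le\dots\le\R_r(x,\Fs)\le1 .
\]
The index $i\ge 2$ \emph{separates the radii} if $\R_{i-1}(x,\Fs)<\R_i(x,\Fs)$ for all $x\in X$.

\begin{thmi}[cf. Section \ref{ss:global}]\label{thm:1}
Assume that $i$ separates the radii of $\Fs$, and that one of the following holds:
\begin{enumerate}
\item[(a)] each maximal polydisk $D(t)$ is relatively compact in $X_\Omega$;
\item[(b)] the residue characteristic of $K$ is $0$;
\item[(c)] $X_{\Ka}$ is a disjoint union of open polydisks, which are the maximal polydisks.
\end{enumerate}
Then there is a unique sub-equation $\Fs_{\ge i}\subseteq\Fs$ of rank $r-i+1$ such that, with $\Fs_{<i}:=\Fs/\Fs_{\ge i}$, one has for all $x\in X$
\begin{equation}\label{eq:radii}
\R_j(x,\Fs)=\begin{cases}\R_j(x,\Fs_{<i})&\text{if }j<i,\\ \R_{j-i+1}(x,\Fs_{\ge i})&\text{if }j\ge i.\end{cases}
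\end{equation}
\end{thmi}

Condition (a) holds if $X$ is compact, or if the system comes from a formal model. A curve with a weak triangulation satisfies (a) or (c), so Theorem \ref{thm:1} contains the existence theorem of Poineau and Pulita. Nothing is assumed on $\Fs$ besides the separation. It is natural to ask whether the conditions on $X$ can be dropped, as they can for curves. They cannot.

\begin{thmi}[cf. Section \ref{ss:counter}]\label{thm:2}
Let $K$ be a complete extension of $\mathbb Q_p((-p)^{1/(p-1)})$. On the product of an annulus and an open disk, with its natural system of polydisks, there is an equation $\Fs$ of rank $5$ such that $i=5$ separates the radii and no sub-equation of rank one satisfies \eqref{eq:radii}.
\end{thmi}

For curves other than open disks, \cite[Theorem 2]{PP} shows that $\Fs_{\ge i}$ is a direct summand if $i$ also separates the radii of the dual. We prove this in every dimension, together with the converse and a local criterion.

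\begin{thmi}[cf. Section \ref{ss:split}]\label{thm:3}
Assume \textup{(a)} and that $i$ separates the radii of $\Fs$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\Fs_{\ge i}$ is a direct summand of the equation $\Fs$;
\item[(ii)] it is a direct summand on each polydisk $D(t,\R_i(t,\Fs))$;
\item[(iii)] $\R_i(x,\Fs^*)=\R_i(x,\Fs)$ for all $x\in X$;
\item[(iv)] $i$ separates the radii of $\Fs^*$.
\end{enumerate}
\end{thmi}

On an open disk, (iv) does not imply (i) (cf. Section \ref{ss:disk}). This settles the case left open in \cite[\S5.2]{PP}. Finally, in dimension at least $2$ the separation hypothesis itself can be weakened.

\begin{thmi}[cf. Section \ref{ss:codim}]\label{thm:4}
Let $K$ be algebraically closed and non-trivially valued, and let $X$ be strictly affinoid. Let $X^{(1)}$ be the set of points whose image in the reduction $\widetilde X$ has codimension at most $1$. If $i$ separates the radii at the points of $X^{(1)}$, there is a unique sub-equation of $\Fs$ of rank $r-i+1$, defined on all of $X$, whose first radius equals $\R_i(-,\Fs)$ on $X^{(1)}$.
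\end{thmi}

The proof of Theorem \ref{thm:1} does not use the continuity of the radii. We regard the polydisks centered near $x$ as an analytic family. On the polydisk at $x$, the sub-equation we want solves a Riccati system, and we deform this solution to the nearby polydisks. The deformation exists as soon as the quotient has no solution at the \emph{Gauss point} of the polydisk. This step adapts the fixed point method of \cite{DR} and the density argument of \cite{Ro}, and it applies to points of any kind. To find a polydisk with this property, we apply the same local theorem at a boundary point of the polydisk of convergence. Relative compactness is used only to provide that point. In residue characteristic $0$, a Fredholm argument replaces both steps.

\medskip
\noindent\textbf{Structure of the paper.}
Section \ref{s:def} introduces systems of polydisks, and Section \ref{s:radii} the radii. The local decomposition theorem is proved in Section \ref{s:local}, and its variant for residue characteristic $0$ in Section \ref{s:zero}. Theorems \ref{thm:1}, \ref{thm:3} and \ref{thm:4} are proved in Section \ref{s:global}. Section \ref{s:counter} contains the counterexamples.

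\section{Definitions and notations}\label{s:def}

The valuation of $K$ may be trivial. Analytic spaces are those of \cite{Be}, and sheaves are taken for the G-topology. The space $X$ is separated and quasi-smooth of pure dimension $d$. The letter $\Omega$ denotes a variable algebraically closed complete extension of $K$. A \emph{geometric point} is an element $t\in X(\Omega)$, also seen as a rational point of $X_\Omega$.

\subsection{Polydisks}
For $s\in\mathbb R_{>0}^d$, let $B(s)=\{|T_j|\le s_j\}$ be the closed polydisk. Inequalities between polyradii are meant in each coordinate. Over a complete field $L$, the ring of $B(s)$ is $L\{T/s\}$, with the Gauss norm $|\cdot|_s$.

On an open or closed polydisk of polyradius $s$, the function $\max_j|T_j-T_j(t)|/s_j$ is the \emph{distance} to the rational point $t$. It is ultrametric. By the Schwarz lemma it is preserved by isomorphisms of polydisks.

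Let $U$ be a reduced affinoid space and $f=\sum f_\alpha T^\alpha\in\Os(U)\{T/s^+\}$. For $y\in U$ and $s\le s^+$, set $|f|_{y,s}=\max_\alpha|f_\alpha(y)|s^\alpha$. This is a continuous function of $(y,s)$. The norm $\sup_y|\cdot|_{y,s}$ makes $\Os(U)\{T/s\}$ a Banach algebra.

Given $x\in U$, to \emph{shrink} $U$ is to replace it by a connected affinoid neighborhood of $x$ in $U$. Any element of $\Hs(x)\{T/s\}$ can be approximated by elements of $\Os(U)[T]$ after shrinking $U$.

\subsection{Systems of polydisks}
Suppose that each geometric point $t\in X(\Omega)$ is given an open neighborhood $D(t)\subseteq X_\Omega$ isomorphic to an open polydisk. We write $D(t,\rho)$, for $0<\rho\le1$, and $D^+(t,\rho)$, for $0<\rho<1$, for the open and closed \emph{balls} of radius $\rho$ around $t$ in $D(t)$.

\begin{definition}\label{def:system}
The family $(D(t))_t$ is a \emph{system of polydisks} if the following hold.
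\begin{enumerate}
\item[(P1)] $D(t)$ commutes with extensions of $\Omega$, and $D(t')=D(t)$ for all $t'\in D(t)(\Omega)$.
\item[(P2)] Let $x\in X':=X_{\Ka}$ and $0<\rho<1$. Then $x$ has a neighborhood which is a finite union of affinoid domains $U\ni x$, each endowed with a morphism
\[
e\colon U\times B(s)\to X'
\]
with the following property. For every geometric point $t$ of $U$, the map $e(t,-)$ sends $0$ to $t$ and is an isomorphism onto a closed ball around $t$. The radius of this ball is $\rho$ if $t$ lies over $x$.
\end{enumerate}
We call $e$ a \emph{chart of radius $\rho$ at $x$}.
\end{definition}

A system on $X$ induces one on $X_L$ for every complete extension $L/K$.

Charts are provided by Taylor's formula. Let $U\subseteq Y$ be affinoid domains of $X'$. Let $\varphi\colon Y\to\mathbb A^d$ be quasi-\'etale on $U$, with dual derivations $\partial_j$, and let $u_1,\dots,u_d\in\Os(U)^\times$. Assume that, for each geometric point $t$ of $U$, $\varphi$ maps an open ball around $t$ contained in $Y_\Omega$ isomorphically onto $\{|T_j-\varphi_j(t)|<s_j|u_j(t)|\}$. By Cauchy's inequalities, the map
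\[
\Os(Y)\ni f\longmapsto\sum_\alpha u^\alpha\frac{\partial^\alpha f}{\alpha!}\,T^\alpha
\]
then defines a chart $U\times B(cs)\to Y$ for each $c<1$. This gives (P2) in the following examples.

\begin{example}[Curves]
Let $S$ be a weak triangulation of a connected curve, and let $D(t)$ be the maximal disk of \cite[\S2.2]{PP}. Outside $S$, take for $\varphi$ a coordinate on a disk or an annulus. A point $x$ over $S$ has a neighborhood which is a finite union of affinoid domains $Y$ with \'etale maps to the line that are isomorphisms on the generic disk and on each component of $Y-\{x\}$ (cf. \cite[\S3.1]{PP}). Take these maps for $\varphi$, and for $U$ a small neighborhood of $x$ in $Y$. Condition (a) holds if the skeleton of $S$ is non-empty, and (c) holds otherwise.
\end{example}

\begin{example}[Formal models]
Let $X$ be the generic fiber of a formal scheme which is Zariski-locally \'etale over a product of formal schemes $\{T_0\cdots T_m=a\}$, with $0\ne a\in K^\circ$. Omitting $T_0$ in each factor gives, locally, a map $\varphi$ to $\mathbb G_m^d$. \'Etale maps induce isomorphisms of formal fibers over $\Omega$. Hence $\{|T_j-\varphi_j(t)|<|\varphi_j(t)|\}$ lifts to a polydisk $D(t)\ni t$.

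This polydisk does not depend on $\varphi$. Indeed, it is the part of the formal fiber of $t$ where $|u-u(t)|<|u(t)|$ for every unit $u$ on the generic fiber of a neighborhood of the reduction of $t$. It lies in an affinoid domain, so (a) holds.
\end{example}

\begin{example}[Embedded spaces]
Let $X$ be closed in a closed unit polydisk or in a projective space. Let $D(t)$ be the set of points of $X_\Omega$ at ambient distance $<\varepsilon$ from $t$. By compactness and the implicit function theorem, for $\varepsilon$ small enough every $D(t)$ is a graph over the polydisk of radius $\varepsilon$ in $d$ of the affine coordinates. These are the coordinates for which the Pl\"ucker coordinate of the tangent space is largest, and we take them for $\varphi$. Again (a) holds.
\end{example}

\subsection{Differential equations}
A \emph{differential equation} is a coherent sheaf with an integrable connection. In characteristic $0$ it is locally free, so morphisms of equations have locally constant rank. We write $H^0$ for the space of horizontal sections and $h^0$ for its dimension. On a polydisk, a horizontal section is determined by its value at one point. An equation is \emph{trivial} if it has a horizontal basis.

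\begin{lemma}\label{lem:basic}
Let $L/K$ be a complete extension.
\begin{enumerate}
\item[(i)] On an open or closed polydisk over $L$, $H^0$ commutes with complete extensions $L'/L$.
\item[(ii)] If $\Gs\subseteq\Fs$ is a trivial sub-equation on an open polydisk, then $h^0(\Fs)=h^0(\Gs)+h^0(\Fs/\Gs)$.
\item[(iii)] Let $s<s'$. There is $\eta>0$, independent of $L$, with the following property. A free equation on $B(s')$ whose connection matrices have norm at most $\eta$ is trivial on $B(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
These facts are classical. For (i), by exhaustion we may assume that the polydisk is closed. A section over $L'$ has coefficients in a closed $L$-subspace of $L'$ of countable type. This subspace has a basis which is orthogonal up to a constant, and the coordinates of a horizontal section in that basis are horizontal. Item (ii) follows from the Poincar\'e lemma on open polydisks.

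For (iii), let $\omega=\lim|n!|^{1/n}$, so that $|n!|\ge\omega^n$, and fix $s<s''<s'$. Choose $n$ such that $\partial_j^n$ has norm $<(\omega/s_j'')^n$ on $L\{T/s'\}$ for all $j$. If $\eta$ is small, $\nabla_j^n$ satisfies the same bound. Hence $\|\nabla^\alpha/\alpha!\|\le C(s'')^{-\alpha}$ for some $C$ and all $\alpha$. For any section $v$, the series $\sum_\alpha(-T)^\alpha\nabla^\alpha(v)/\alpha!$ then converges on $B(s)$ to a horizontal section with value $v(0)$ at $0$.
\end{proof}

\section{Radii and generic polydisks}\label{s:radii}

From now on $X$ carries a system of polydisks and $\Fs$ is an equation of rank $r$ on $X$. We fix $i\in\{2,\dots,r\}$ and set $k:=r-i+1$.

\subsection{Radii and solutions with large radii}

\begin{definition}
For a geometric point $t$ over $x\in X$, set
\[
\R_j(x,\Fs)=\R_j(t,\Fs):=\max\{\rho\in\,]0,1]\;:\;h^0(D(t,\rho),\Fs)\ge r-j+1\}.
\]
\end{definition}

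By Lemma \ref{lem:basic}(i) this does not depend on $t$. For curves it is the definition of \cite{PP}, which goes back to \cite{BDV,Ba}. We write $\R_j(x)$ when $\Fs$ is understood. One has
\begin{equation}\label{eq:gap}
h^0(D(t,\rho),\Fs)=k\iff \R_{i-1}(x)<\rho\le\R_i(x).
\end{equation}
Assume that $i$ separates the radii at $x$. Set $D_i(t):=D(t,\R_i(x))$, and let $V(t)\subseteq t^*\Fs$ be the space of values at $t$ of $H^0(D_i(t),\Fs)$. It has dimension $k$, and any ball satisfying \eqref{eq:gap} gives the same space. By (P1) and the ultrametric inequality,
\begin{equation}\label{eq:same}
t'\in D_i(t)(\Omega)\ \Longrightarrow\ i\text{ separates the radii at }t'\text{ and }D_i(t')=D_i(t).
\end{equation}

\begin{lemma}\label{lem:fibers}
Assume that $i$ separates the radii at all points of an analytic domain $Y\subseteq X$. There is at most one subbundle $\Gs\subseteq\Fs_{|Y}$ with fiber $V(t)$ at every geometric point $t$, and it is stable under $\nabla$. If $Y=X$, a subbundle has these fibers if and only if it is a sub-equation of rank $k$ satisfying \eqref{eq:radii}.
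\end{lemma}

\begin{proof}
On a reduced space, a subbundle is determined by its fibers. This gives uniqueness. With \eqref{eq:same}, it also shows that $\Gs$ is spanned by $H^0(D_i(t),\Fs)$ on $Y_\Omega\cap D_i(t)$. Hence the linear map $\Gs\to(\Fs/\Gs)\otimes\Omega^1_X$ induced by $\nabla$ vanishes at every point.

Let $Y=X$. For $\rho\le\R_i(t)$, the equation $\Gs$ is trivial on $D(t,\rho)$, so $h^0(\Fs)=h^0(\Gs)+h^0(\Fs/\Gs)$ on this ball. In particular $h^0(D_i(t),\Fs/\Gs)=0$, so the same equality holds on the larger balls. This gives \eqref{eq:radii}. Conversely, a sub-equation of rank $k$ with first radius $\R_i(t)$ at $t$ is trivial on $D_i(t)$, so its fiber is $V(t)$.
\end{proof}

When $\Gs$ exists, we say that \emph{$\Fs_{\ge i}$ exists on $Y$}. By uniqueness, this property is local for the G-topology.

\subsection{Generic polydisks}
Let $E$ be the completed fraction field of $L\{T/s\}$. The substitution $T\mapsto T+S$ maps the open polydisk $\{|S_j|<s_j\}$ over $E$ to the Gauss point of $B(s)$. We call it the \emph{generic polydisk} of $B(s)$.

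For $x\in X$ and $\rho<1$, let $x_\rho\in X$ be the image of the Gauss point of $D^+(t,\rho)$, where $t$ lies over $x$. After extending scalars, the generic polydisk of $D^+(t,\rho)$ is a ball $D(t',\rho)$ with $t'$ over $x_\rho$.

\begin{definition}
A number $\rho$ is \emph{admissible at $x$} if $\R_{i-1}(x)<\rho<\R_i(x)$ and $\R_{i-1}(x_\rho)<\rho$.
\end{definition}

In this case $\Fs$ has exactly $k$ independent horizontal sections on the generic polydisk of $D^+(t,\rho)$, namely those coming from $D_i(t)$. By Lemma \ref{lem:basic}(ii), the quotient of $\Fs$ by their span has no non-zero horizontal section there.

For a differential operator $P=\sum a_\alpha\partial^\alpha/\alpha!$ with coefficients in $E$, set $\|P\|_s=\max|a_\alpha|_ss^{-\alpha}$. This norm is submultiplicative and bounds the operator norm. For matrices we take the maximum over the entries, and in families we write $\|P\|_{y,s}$. The next lemma is Robba's density argument \cite{Ro}, in several variables.

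\begin{lemma}\label{lem:robba}
Let $\Lc$ be an $n'\times n$ matrix of differential operators with coefficients in $L\{T/s\}$. Assume that $\Lc u=0$ has no non-zero solution on the generic polydisk. Then there are $g\in L[T]$ and an $n\times n'$ matrix $Q$ of differential operators with coefficients in $L[T]$ such that
\[
\|Q\Lc-g\|_s<|g|_s .
\]
\end{lemma}

\begin{proof}
We claim that the left submodule of $E[\partial]^n$ generated by the rows of $\Lc$ is dense. The space $E[\partial]^n$ has countable dimension. If the claim fails, the Hahn--Banach theorem for such spaces gives a non-zero bounded $E$-linear form $\ell$ vanishing on the submodule. With $(\epsilon_a)$ the standard basis, set
\[
u_a=\sum_\alpha\ell\Bigl(\frac{\partial^\alpha}{\alpha!}\epsilon_a\Bigr)S^\alpha .
\]
The vector $u$ is non-zero and converges on the generic polydisk, and $(Pu)(0)=\ell(P)$ for every row $P\in E[\partial]^n$. So all derivatives of $\Lc u$ vanish at $S=0$, a contradiction.

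Thus $\|Q'\Lc-1\|_s<1$ for some matrix $Q'$ over $E[\partial]$. Approximate its coefficients by rational functions, and let $g$ be a common denominator.
\end{proof}

We also need Robba's decomposition theorem in one variable (cf. \cite{Ro}, \cite[Theorem 10.6.2]{Ke}, \cite[\S3]{PP}). It states that, for $d=1$, a differential module over $E$ is the direct sum of a part which is trivial on the generic disk and a part which has no non-zero horizontal section there. This decomposition is functorial and compatible with duals. The following consequence is also contained in the results of \cite[\S1]{KX}.

\begin{lemma}\label{lem:dual}
An equation on $B(s)$ and its dual have the same $h^0$ on the generic polydisk.
\end{lemma}

\begin{proof}
Let $M$ be the fiber over $E$. Let $q_j$ be the projector onto the first part of Robba's decomposition for the variable $T_j$. For each $l$, the endomorphism $\nabla_l(q_j)$ commutes with $\nabla_j$, so it preserves both parts. It is also off-diagonal, being the derivative of a projector. Hence it is zero, the $q_j$ are horizontal, and by functoriality they commute.

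Let $M'$ be the image of $q_1\cdots q_d$. On $M'$ one has $\|\nabla_j^m/m!\|=O((cs_j)^{-m})$ for all $j$ and all $c<1$, so $M'$ is trivial on the generic polydisk. Restriction to the $j$-th axis shows that $1-q_j$ kills every horizontal section. Therefore $h^0=\dim M'$. Finally $(M^*)'=(M')^*$.
\end{proof}

\section{Local decomposition at an arbitrary point}\label{s:local}

\subsection{The family of balls around a point}

\begin{setting}\label{setting}
The field $K$ is algebraically closed, $x\in X$, and $\R_{i-1}(x)<\rho<\rho^+<\R_i(x)$. We fix a chart $e\colon U\times B(s^+)\to X$ of radius $\rho^+$ at $x$, with $U$ connected, and set
\[
s:=(\rho/\rho^+)s^+,\qquad H:=\Hs(x),\qquad \Es:=e^*\Fs .
\]
We write $\nabla_j$ for the action of $\partial_j=\partial/\partial T_j$ on $\Es$. For $y\in U$, the fiber $\Es_y$ is an equation on $B(s^+)$ over $\Hs(y)$. Set $h^0(y,s'):=h^0(B(s'),\Es_y)$.
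\end{setting}

One has $h^0(x,s')=k$ for $s'=s^+$ and for all $s'$ close to $s$.

Let $t\in U(\Omega)$ lie over $x$. The open set $e^{-1}(D_i(t))$ contains $\{t\}\times B(s^+)$. By compactness it contains $U_0\times B(s^+)$ for some affinoid neighborhood $U_0$ of $t$ in $U_\Omega$. Consequently:
\begin{equation}\label{eq:U0}
\Es\text{ has $k$ everywhere independent horizontal sections on }U_0\times B(s^+).
\end{equation}
Since $U_\Omega$ is connected and regular, the map $\Os(U)\to\Os(U_0)$ is injective. Both facts remain available after shrinking $U$.

We say that $(e,s)$ is \emph{good} if, after shrinking $U$, there are $\kappa>1$ and a subbundle $\Gs_0\subseteq\Fs_{|U}$ such that, for all $y\in U$,
\[
h^0(y,s)=h^0(y,\kappa s)=k
\]
and $\Gs_0(y)$ is the space of values at $0$ of $H^0(B(s),\Es_y)$.

\begin{lemma}\label{lem:good}
If $(e,s)$ is good, then, after shrinking $U$, the index $i$ separates the radii on $U$ and $\Fs_{\ge i}$ exists on $U$. Moreover $\R_{i-1}(t)\le\rho(t)$ for each geometric point $t$ of $U$, where $\rho(t)$ is the radius of the ball $e(t,B(s))$.
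\end{lemma}

\begin{proof}
One has $h^0(D(t,\sigma),\Fs)=k$ for $\rho(t)<\sigma\le\kappa\rho(t)$. Apply \eqref{eq:gap}.
\end{proof}

\subsection{Deformation of the sub-equation}

\begin{theorem}\label{thm:local}
In Setting \ref{setting}, if $\rho$ is admissible at $x$, then $(e,s)$ is good.
\end{theorem}

\begin{proof}
Let $\mathscr V\subseteq\Es_x$ be the trivial sub-equation of rank $k$ spanned by the horizontal sections on $B(s^+)$. It is a direct summand as a module.

\emph{Step 1. The Riccati system.}
Approximate a basis of $\mathscr V$, and linear forms on $\Es_x$ dual to it, by sections $v_1,\dots,v_k$ of $\Es$ and linear forms $\ell_1,\dots,\ell_k$ on $\Es$. After shrinking $U$, the matrix $(\ell_a(v_b))$ is invertible. So $\Es=\Es_1\oplus\Es_2$, where $\Es_1$ is spanned by the $v_b$ and $\Es_2=\bigcap\ker\ell_a$. Moreover $\mathscr V$ is the graph of a map $m_0\colon\Es_{1,x}\to\Es_{2,x}$.

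Write $\nabla_j=\left(\begin{smallmatrix}\nabla_j^1&b_j\\ a_j&\nabla_j^2\end{smallmatrix}\right)$. The graph of $m\colon\Es_1\to\Es_2$ is stable under $\nabla_j$ if and only if
\[
\mathrm{Ric}_j(m):=a_j+\nabla_j^2m-m\nabla_j^1-mb_jm=0 .
\]
Identify $\mathrm{Hom}(\Es_1,\Es_2)$ with the image of an idempotent matrix $\pi$ acting on $\Os(U)\{T/s^+\}^n$, and set
\[
\Phi(m):=\bigl((1-\pi)m,\ \mathrm{Ric}_1(\pi m),\dots,\mathrm{Ric}_d(\pi m)\bigr).
\]
Then
\[
\Phi(m+\xi)=\Phi(m)+\Lc_m\xi+q(\xi,\xi).
\]
Here $q$ is bilinear and involves no derivative, and $\Lc_m$ is a matrix of first order operators whose terms of order zero depend affinely on $m$.

If $\Phi(m)=0$ and $\Gs$ is the graph of $m$, the linear part of $\mathrm{Ric}_j$ is
\[
\xi\longmapsto(\nabla_j^2-mb_j)\xi-\xi(\nabla_j^1+b_jm).
\]
So the solutions of $\Lc_m$ are the horizontal sections of $\mathrm{Hom}(\Gs,\Es/\Gs)$.

\emph{Step 2. An approximate left inverse.}
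Since $\rho$ is admissible, $\mathrm{Hom}(\mathscr V,\Es_x/\mathscr V)\cong(\Es_x/\mathscr V)^k$ has no non-zero horizontal section on the generic polydisk of $B(s)$. Lemma \ref{lem:robba} gives $Q$ and $g$ with
\begin{equation}\label{eq:Q}
\|Q\Lc_{m_0}-g\|_{x,s}<|g|_{x,s}.
\end{equation}
By approximation we may assume that $g$ and the coefficients of $Q$ lie in $\Os(U)[T]$.

Inequality \eqref{eq:Q} persists at polyradii $s'$ close to $s$. Choose such an $s'$, with $s<s'<s^+$, at which a single monomial $g_\mu(x)T^\mu$ of $g$ is dominant. Shrink $U$ so that $g_\mu$ is a unit, and divide $Q$ and $g$ by it. Then, for some $c<1$,
\[
\|Q\Lc_{m_0}-T^\mu\|_{x,s'}<c\,s'^{\mu}.
\]
Let $S_\mu$ be the $\Os(U)$-linear operator that sends $T^\alpha$ to $T^{\alpha-\mu}$ if $\alpha\ge\mu$, and to $0$ otherwise. It has norm $s'^{-\mu}$, and $S_\mu T^\mu=1$. Set $\Lambda:=S_\mu Q$.

\emph{Step 3. A fixed point.}
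All norms are now taken at the polyradius $s'$. Fix $\varepsilon>0$ such that $\varepsilon\,s'^{-\mu}\|Q\|\,\|q\|\le c$ on $U$. Choose $m_1\in\Os(U)[T]^n$ so close to $m_0$ at $x$ that $|m_1-m_0|_{x,s'}<\varepsilon$ and that
\[
|Q\Phi(m_1)|_{y,s'}<\varepsilon\,s'^\mu,\qquad\|Q\Lc_{m_1}-T^\mu\|_{y,s'}<c\,s'^\mu
\]
for $y=x$. After shrinking $U$, these two inequalities hold for all $y\in U$. The map $\Psi(m):=m-\Lambda\Phi(m)$ satisfies
\[
\Psi(m_1+\xi)-m_1=-\Lambda\Phi(m_1)+S_\mu(T^\mu-Q\Lc_{m_1})\xi-\Lambda q(\xi,\xi).
\]
So it is a $c$-contraction of the ball $\{|m-m_1|\le\varepsilon\}$ of $\Os(U)\{T/s'\}^n$, and it remains so after any base change of $U$. Let $m$ be its fixed point. In the fiber at $x$, the vector $m_0$ is a fixed point in this ball. Hence $m(x)=m_0$.

\emph{Step 4. The fixed point is a solution.}
So far we only know that $\Lambda\Phi(m)=0$. Consider the subbundle spanned by the sections in \eqref{eq:U0}. Over $t$ it is the graph of $m_0$. If $U_0$ is small enough, it is therefore the graph of some $\widetilde m$ with $|\widetilde m-m_1|\le\varepsilon$ on $U_0$. One has $\Phi(\widetilde m)=0$, so $\widetilde m=m$ over $U_0$ by uniqueness of the fixed point. The coefficients of $\Phi(m)$ thus vanish on $U_0$, and hence on $U$. So the graph $\Gs$ of $m$ is a subbundle of $\Es$ on $U\times B(s')$, stable under the $\nabla_j$, and $\Gs_x=\mathscr V$.

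\emph{Step 5. The nearby fibers.}
Choose $\kappa>1$ with $\kappa s<s'$. Approximating a horizontal basis of $\mathscr V$ and shrinking $U$, we obtain a basis of $\Gs$ whose connection matrices are as small as we wish at $x$, and hence on $U$. By Lemma \ref{lem:basic}(iii), $\Gs_y$ is trivial on $B(\kappa s)$ for all $y\in U$.

By \eqref{eq:Q} we may also assume that $\|Q\Lc_m-g\|_{y,s}<|g|_{y,s}$ for all $y\in U$. The Gauss norm is multiplicative, so $\Lc_m$ is injective on $\Hs(y)\{T/s\}^n$. Therefore $\Es_y/\Gs_y$ has no non-zero horizontal section on $B(s)$. It follows that $h^0(y,s)=h^0(y,\kappa s)=k$, and we take $\Gs_0:=\Gs_{|T=0}$.
\end{proof}

\section{Local decomposition in residue characteristic zero}\label{s:zero}

We keep Setting \ref{setting} and assume that the residue field $\widetilde K$ has characteristic $0$. We show that admissibility is then superfluous.

\subsection{Indicial polynomials}
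Write $\Es$ as the image of an idempotent matrix $\pi$ acting on $\Os(U)\{T/s^+\}^n$, and let $\ell_1,\dots,\ell_n\in\Es^*$ be the coordinate forms. Fix $j\le d$ and $a\le n$, and set $\theta=T_j\partial_j$. Let $P=P_{j,a}\in H\{T/s^+\}[\theta]$ be a non-zero operator of minimal order that kills $\ell_a$ in $\Es_x^*$. Write
\[
P=\sum_\alpha T^\alpha b_\alpha(\theta),\qquad b_\alpha\in H[\theta],
\]
and let $|b_\alpha|$ be the largest absolute value of a coefficient of $b_\alpha$.

Call $s'<s^+$ \emph{general} if, for each pair $(j,a)$, the maximum of $|b_\alpha|s'^\alpha$ is attained at a single index $\mu$. General polyradii are dense. Fix one, and scale $P$ so that $b:=b_\mu$ has norm $1$ and monic reduction $\widetilde b$. The next lemma is a form of the classical constancy of the exponents in an integrable family.

\begin{lemma}\label{lem:indicial}
The coefficients of $\widetilde b$ lie in $\widetilde K$.
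\end{lemma}

\begin{proof}
Let $H'$ be the completion of $H(T_l:l\ne j)$ for the Gauss norm of polyradius $(s'_l)$. By Kaplansky's theorem \cite{Ka}, $K$ embeds in the field of Hahn series $\widetilde K((\tau^{\mathbb R}))$. By the same theorem, a common extension of this field and $H'$ over $K$ embeds, over $\widetilde K((\tau^{\mathbb R}))$, in $\Omega=F((\tau^{\mathbb R}))$ for some algebraically closed field $F\supseteq\widetilde K$.

Let $A$ be the ring of analytic functions on the circle $|T_j|=s_j'$ over $\Omega$. Over $A$ one has $T^{-\mu}P=b(\theta)+P_1$, where the coefficients of $P_1$ have norm at most some $c<1$. Let $\nu\in F$ be a root of $\widetilde b$. We must show that $\nu\in\widetilde K$.

We first lift $\nu$ to an exponent. For $\lambda$ in the disk $|\lambda-\nu|<1$, let $P_\lambda$ be obtained from $T^{-\mu}P$ by substituting $\theta+\lambda$ for $\theta$. In the orthogonal basis $(T_j^m)_{m\in\mathbb Z}$ of $A$, it is the diagonal operator $(b(m+\lambda))_m$ plus an operator of norm at most $c$. The set $I=\{m\in\mathbb Z:\widetilde b(m+\nu)=0\}$ is finite and contains $0$. The block of $P_\lambda$ indexed by $\mathbb Z-I$ is invertible, and its inverse has norm $1$ and is analytic in $\lambda$. The determinant of the Schur complement is an analytic function of $\lambda$ that differs from $\prod_{m\in I}b(m+\lambda)$ by at most $c$. As a series in $\lambda-\nu$, it has a coefficient of absolute value $1$ and a constant term of absolute value $<1$. So it has a zero $\lambda$ in the disk, and $P_\lambda f=0$ for some non-zero $f\in A$.

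Let $M=\Es^*\otimes\mathrm{Frac}(A)$, and let $N_\lambda$ be the $\theta$-module of rank one with a basis $v$ such that $\theta v=\lambda v$. The operator $P$ still has minimal order over $\mathrm{Frac}(A)$. So $\ell_a\mapsto fv$ maps the $\theta$-submodule generated by $\ell_a$ onto $N_\lambda$. Thus $N_\lambda$ is a Jordan--H\"older factor of $M$.

Let $\delta$ be a $\widetilde K$-derivation of $F$. Acting on coefficients, it extends to a bounded $K$-derivation of $\Omega$, and then of $A$, with $\delta T_j=0$. The connection of $\Es$ is integrable on the whole space $U\times B(s^+)$. Hence $\delta$ acts on $M$ and commutes with $\theta$.

If $N\subseteq M$ is a simple $\theta$-submodule, set $N_m=N+\delta N+\dots+\delta^mN$. Then $\delta^m$ induces a surjection of $\theta$-modules $N\to N_m/N_{m-1}$. So $\bigcup N_m$ is $\delta$-stable and all its factors are isomorphic to $N$. By induction, $M$ has a subquotient of rank $w\ge1$, stable under $\theta$ and $\delta$, all of whose factors are $N_\lambda$. Its determinant has a basis $v$ with $\theta v=w\lambda v$. Write $\delta v=gv$. Commutation gives $\theta(g)=w\,\delta(\lambda)$. Then $g$ has no pole, so $g\in A$ and $\theta(g)$ has no constant term. Thus $\delta(\lambda)=0$, and in particular $\delta(\nu)=0$. This holds for every $\delta$, so $\nu$ is algebraic over $\widetilde K$ and lies in $\widetilde K$.
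\end{proof}

\subsection{Reduction to finite rank}

\begin{theorem}\label{thm:zero}
In Setting \ref{setting}, if $\widetilde K$ has characteristic $0$, then $(e,s)$ is good.
\end{theorem}

\begin{proof}
Let $s'$ be general and close to $s$, so that $h^0(x,s')=k$. Set
\[
\Lc u:=\bigl((1-\pi)u,\ \nabla_1\pi u,\dots,\nabla_d\pi u\bigr).
\]
Its kernel on $\Hs(y)\{T/s'\}^n$ is $H^0(B(s'),\Es_y)$. Since $P_{j,a}$ kills $\ell_a$, the Leibniz rule gives a row $Q_{j,a}$ of differential operators over $H\{T/s^+\}$ with $Q_{j,a}\Lc u=P_{j,a}(u_a)$.

By Lemma \ref{lem:indicial}, $\widetilde b$ lifts to a monic polynomial $\beta_{j,a}\in K^\circ[\theta]$. Approximate $Q_{j,a}$ by a row with coefficients in $\Os(U)[T]$ and shrink $U$. With $S_\mu$ as in the proof of Theorem \ref{thm:local}, there is then $c<1$ such that the operator
\[
u\longmapsto S_\mu Q_{j,a}\Lc u-\beta_{j,a}(T_j\partial_j)u_a
\]
has norm at most $c$ over $U$ and in each fiber.

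Choose $N$ such that $|\beta_{j,a}(m)|=1$ for all integers $m>N$ and all $(j,a)$. This choice is uniform on $U$ because $\beta_{j,a}$ has coefficients in $K$. Let $J_{j,a}$ multiply $T^\alpha$ by $\beta_{j,a}(\alpha_j)^{-1}$ if $j$ is the least index with $\alpha_j>N$, and by $0$ otherwise. Let $\Lambda$ be the operator with rows $\sum_jJ_{j,a}S_\mu Q_{j,a}$, where $\mu$ depends on $(j,a)$. Then
\[
\Lambda\Lc=1-\Pi-Z,\qquad\|Z\|\le c,
\]
where $\Pi$ is the projection onto the vectors of polynomials of degree at most $N$ in each variable. These form a free $\Os(U)$-module of some finite rank $w$.

If $\Lc u=0$, then $u=(1-Z)^{-1}\Pi u$. So, in every fiber, $(1-Z)^{-1}$ identifies the kernel of
\[
\psi:=\Lc(1-Z)^{-1}|_{\operatorname{im}\Pi}
\]
with that of $\Lc$. The map $\psi$ is a matrix over $\Os(U)$ with $w$ columns and countably many rows. By \eqref{eq:U0}, its minors of size $w-k+1$ vanish on $U_0$, hence on $U$. Some minor of size $w-k$ is non-zero at $x$, hence invertible after shrinking $U$. So $\ker\psi$ is free of rank $k$ and commutes with passage to the fibers. Therefore $h^0(y,s')=k$ on $U$, and the values at $0$ of the horizontal sections form a subbundle of $\Fs_{|U}$.

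To conclude, apply this to two general polyradii $s'<s<s''$ close to $s$.
\end{proof}

\section{Global decomposition}\label{s:global}

\subsection{Existence of the sub-equation}\label{ss:global}
Admissibility at $x$ does not follow from the separation of the radii at $x$. We obtain it from the separation at a boundary point of $D_i(t)$.

\begin{proposition}\label{prop:adm}
Let $t\in X(\Omega)$ lie over $x$. Assume that $D_i(t)$ is relatively compact in $X_\Omega$, and that $i$ separates the radii at every point of its closure. Then some $\rho$ is admissible at $x$.
\end{proposition}

\begin{proof}
We may replace $K$ by $\Omega$, so that $x=t$ is rational. Set $R=\R_i(x)$, and let $z$ be a cluster point of the points $x_\rho$ as $\rho\to R^-$. These points eventually leave each smaller ball around $t$, so $z\notin D_i(t)$.

Choose $\R_{i-1}(z)<\sigma<\sigma^+<\R_i(z)$. By (P2) there is a chart $e\colon U\times B(s^+)\to X$ of radius $\sigma^+$ at $z$ such that $z$ is still a cluster point, as $\rho\to R^-$, of those $x_\rho$ that lie in $U$. Set $s=(\sigma/\sigma^+)s^+$.

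Let $Y\subseteq U$ be the projection of the compact set $e^{-1}(t)\cap(U\times B(s))$. A geometric point $t'$ lies over $Y$ if and only if the ball $e(t',B(s))$ contains $t$. If $z$ were in $Y$, we would have $t\in D_i(t')$ for $t'$ over $z$, and then $z\in D_i(t)$ by \eqref{eq:same}. So $z\notin Y$, and we may shrink $U$ around $z$ so that $Y$ is empty.

Let $x_\rho\in U$ and let $t'$ lie over $x_\rho$. The distance from $t'$ to $t$ is $\rho$. Hence
\begin{equation}\label{eq:small}
\text{the ball }e(t',B(s))\text{ has radius }<\rho .
\end{equation}
This ball therefore lies in the generic polydisk $D(t',\rho)$, and so entirely over $x_\rho$.

Let $\gamma\colon U\to U\times B(s)$ be the continuous section given by the Gauss points of the fibers. We have shown that $e(\gamma(x_\rho))=x_\rho$ whenever $x_\rho\in U$. Since $X$ is Hausdorff, $e(\gamma(z))=z$. In other words $z_\sigma=z$, so $\sigma$ is admissible at $z$.

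By Theorem \ref{thm:local}, Lemma \ref{lem:good} and \eqref{eq:small}, one has $\R_{i-1}(x_\rho)<\rho$ for all $x_\rho\in U$ close enough to $z$. There are such $\rho$ arbitrarily close to $R$, and they are admissible at $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
By Lemma \ref{lem:fibers}, we must show that $\Fs_{\ge i}$ exists on $X$.

Assume first that $K$ is algebraically closed. In case (a), each point has an admissible $\rho$ by Proposition \ref{prop:adm}. By (P2), Theorem \ref{thm:local} and Lemma \ref{lem:good}, $\Fs_{\ge i}$ exists on the members of a G-covering of $X$, hence on $X$. In case (b), use Theorem \ref{thm:zero} instead. In case (c), $X$ is an open polydisk. If $\R_i(x)=1$ for some $x$, then $h^0(X,\Fs)=k$, and the global horizontal sections span $\Fs_{\ge i}$. Otherwise every $D_i(t)$ is relatively compact, and we argue as in case (a).

For general $K$, apply this to each component of $X_{\Ka}$. We obtain a subbundle $\Gs$ with fibers $V(t)$. It is Galois invariant, because $V(t)$ depends only on $t\in X(\Omega)$. Let $x\in X$ lie in an affinoid domain $U$ on which $\Fs$ is free. After permuting the basis, $\Gs$ is a graph over the first $k$ basis vectors at one point above $x$, and hence at all of them. The map $U_{\Ka}\to U$ is topologically proper, so after shrinking $U$ the subbundle $\Gs$ is a graph over $U_{\Ka}$. The matrix of this graph is Galois invariant. By the Ax--Sen--Tate theorem its entries lie in $\Os(U)$ (cf. \cite[\S4.6]{PP}). So $\Fs_{\ge i}$ exists on $U$, and hence on $X$.
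\end{proof}

\subsection{A necessary and sufficient condition for a direct sum}\label{ss:split}

\begin{proof}[Proof of Theorem \ref{thm:3}]
The polydisks $D_i(t)$ are always those of $\Fs$. Let $t$ lie over $x$, and let $\rho$ be admissible at $x$ (cf. Proposition \ref{prop:adm}). Let $D'=D(t',\rho)$ be the generic polydisk of $D^+(t,\rho)$. Then $h^0(D',\Fs)=k$ and $h^0(D',\Fs_{<i})=0$. By Lemma \ref{lem:dual},
\begin{equation}\label{eq:dualgen}
h^0(D',\Fs^*)=k,\qquad h^0(D',(\Fs_{<i})^*)=0 .
\end{equation}
Consequently, for $\sigma\ge\R_i(x,\Fs)$, the map
\[
H^0(D(t,\sigma),\Fs^*)\to H^0(D(t,\sigma),(\Fs_{\ge i})^*)
\]
is injective. Its target has dimension $k$ if $\sigma=\R_i(x,\Fs)$, and dimension $<k$ if $\sigma$ is larger. So $\R_i(x,\Fs^*)\le\R_i(x,\Fs)$, with equality if and only if $h^0(D_i(t),\Fs^*)=k$.

Clearly (i) implies (ii). If (ii) holds, then $h^0(D_i(t),\Fs^*)=k$, which gives (iii). By \eqref{eq:gap}, (iii) implies (iv).

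Assume (iv). By Theorem \ref{thm:1}, $(\Fs^*)_{\ge i}$ exists. By \eqref{eq:gap} and \eqref{eq:dualgen}, its fiber at $t'$ is given by $H^0(D',\Fs^*)$, which injects into $H^0(D',(\Fs_{\ge i})^*)$. So the composite
\[
(\Fs^*)_{\ge i}\to\Fs^*\to(\Fs_{\ge i})^*
\]
is an isomorphism at $t'$. As in \cite[\S5.2]{PP}, it is then an isomorphism everywhere, because $X$ is connected. Dualizing gives (i).
\end{proof}

\subsection{Separation in codimension one}\label{ss:codim}

\begin{proof}[Proof of Theorem \ref{thm:4}]
Let $A=\Os(X)$, and let $\red\colon X\to\widetilde X$ be the reduction map. Let $\zeta\in\widetilde X$ have codimension at most $1$. Let $Z_\zeta$ be the intersection of the compact sets $\red^{-1}(W)$, where $W$ runs through the open neighborhoods of $\zeta$. It is a compact subset of $X^{(1)}$.

Let $t$ lie over $x\in\red^{-1}(\zeta)$. For $f\in A^\circ$ one has $|f-f(t)|<1$ on $D(t)$. So the image of $D(t)$ in $X$, and its closure, lie in $Z_\zeta$. By Proposition \ref{prop:adm} and Theorem \ref{thm:local}, $\Fs_{\ge i}$ exists on a neighborhood of $X^{(1)}$. By compactness it exists on $Y=\red^{-1}(W)$, for some open $W\subseteq\widetilde X$ whose complement has codimension at least $2$.

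Each connected component of $Y$ meets the Shilov boundary of $X$. Choose a basis of $\Fs(X)\otimes\mathrm{Frac}(A)$ such that $\Fs_{\ge i}$ is a graph over the first $k$ vectors at each Shilov point. The matrix $m$ of this graph is meromorphic on $Y$ and analytic near the Shilov boundary. We claim that each entry $f$ of $m$ lies in $\mathrm{Frac}(A)$. This is a Levi extension theorem, of a kind known from the work of Bartenwerfer and L\"utkebohmert. We include the argument.

Choose a Noether normalization $K\{T_1,\dots,T_d\}\subseteq A$. Then $f$ is analytic on $\{|h|=1\}$ for some polynomial $h$ of norm $1$. After a linear change of variables we may take $h$ non-constant and monic in $T_d$. Replacing $T_d$ by $h$, we may assume that $h=T_d$. Set $T'=(T_1,\dots,T_{d-1})$. Since $\dim(\widetilde X-W)\le d-2$, there is $g\in K\{T'\}$ of norm $1$ with $\{|g|=1\}\subseteq Y$. On this affinoid domain, $f$ has a non-zero denominator $q\in K\{T',g^{-1}\}\{T_d\}$.

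Let $\ell\colon A\to K\{T\}$ be $K\{T\}$-linear. Then $\ell(f)=\sum_{n\in\mathbb Z}c_nT_d^n$ with $c_n\in K\{T'\}$, and $q\,\ell(f)$ has no negative powers of $T_d$. Over the completion of $\mathrm{Frac}\,K\{T'\}$, Weierstrass preparation writes $q$ as a unit times a polynomial. So $(c_{-n})_{n\ge1}$ satisfies a non-trivial linear recurrence over that field, and hence, by linear algebra, over $K\{T'\}$. Thus $\ell(f)\in\mathrm{Frac}\,K\{T\}$. This holds for all $\ell$, and $A$ is finite and torsion-free over $K\{T\}$. The claim follows.

Let $\Gs\subseteq\Fs$ be the saturated coherent subsheaf whose generic fiber is the graph of $m$. It equals $\Fs_{\ge i}$ on $Y$. The map $\Gs\to(\Fs/\Gs)\otimes\Omega_X^1$ vanishes on $Y$ and its target is torsion-free, so it is zero. Thus $\Gs$ is a sub-equation. For $t$ over $X^{(1)}$, the polydisk $D(t)$ lies over $Y$, so $\R_1(t,\Gs)=\R_i(t,\Fs)$. Uniqueness holds because a sub-equation on a connected space is determined by one fiber.
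\end{proof}

\section{Some counterexamples}\label{s:counter}

\subsection{Separated radii without a sub-equation}\label{ss:counter}
We prove Theorem \ref{thm:2}. Let $X=\{|p|<|y|<|p|^{-1}\}\times\{|z|<1\}$. For $t=(y_0,z_0)$, set
\[
D(t)=\{|y-y_0|<|y_0|\}\times\{|z|<1\}.
\]
This is the product of the systems given by the empty weak triangulations of the two factors. We construct equations $\Fs_1$ and $\Fs_2$, of ranks $4$ and $1$, such that
\begin{equation}\label{eq:jump}
\bigl(h^0(D(t),\Fs_1),\,h^0(D(t),\Fs_2)\bigr)=\begin{cases}(1,0)&\text{if }|y_0|<1,\\(0,1)&\text{if }|y_0|\ge1.\end{cases}
\end{equation}
By \eqref{eq:gap}, the index $5$ then separates the radii of $\Fs=\Fs_1\oplus\Fs_2$. If $\Fs_{\ge5}$ existed, its projection to $\Fs_2$ would be zero on $|y|<1$ and an isomorphism on $|y|\ge1$, by Lemma \ref{lem:fibers}. This is impossible, because $X$ is connected.

Let $\varpi^{p-1}=-p$, so that $\exp(\varpi S)$ has radius of convergence $1$. Let $\Fs_2$ be the equation with solution $\exp(\varpi(1/y-1/y_0))$. The function $1/y-1/y_0$ identifies $\{|y-y_0|<|y_0|\}$ with the open disk of radius $1/|y_0|$. So $\Fs_2$ satisfies \eqref{eq:jump}.

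To construct $\Fs_1$, set $n_1=1$ and $n_{l+1}=n_l+p^{n_l^2}$. Let $\lambda=\lim n_l\in\mathbb Z_p$ and $\varepsilon_l=n_l-\lambda$. Then $\lambda\notin\mathbb N$ and $|\varepsilon_l|=|p|^{n_l^2}$, so $\lambda$ is a $p$-adic Liouville number. Consider the commuting operators
\[
\mathcal A=z\partial_z-2p\,\partial_z^2-\lambda,\qquad\mathcal B=y\partial_y-\lambda ,
\]
and the Hermite polynomials
\[
H_n=\exp(-p\partial_z^2)z^n=\sum_{2j\le n}\frac{(-p)^j\,n!}{j!\,(n-2j)!}\,z^{n-2j}.
\]
One has $\mathcal AH_n=(n-\lambda)H_n$. For $|p|^{1/2}<\rho<1$ one has $|H_n-z^n|_\rho\le|p|\rho^{n-2}$, so the $H_n$ form an orthogonal basis of $\Omega\{z/\rho\}$. Set
\begin{gather*}
a_l=p^{-n_l}H_{n_l}(z),\qquad m_l=\sum_{j\le l}y^{n_j},\qquad g=\sum_l\varepsilon_ly^{n_l},\\
f_1=\sum_l\varepsilon_la_l,\qquad f_2=\sum_l\varepsilon_la_lm_l,\qquad f_3=\sum_{l<j}\varepsilon_ja_ly^{n_j}.
\end{gather*}
The series $g,f_1,f_2,f_3$ are entire, and termwise
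\begin{equation}\label{eq:int}
\mathcal Bf_2+\mathcal Af_3=f_1g .
\end{equation}
Let $\Fs_1$ be given by the system
\begin{equation}\label{eq:system}
dc=0,\qquad\partial_zw=0,\qquad\mathcal Bw=gc,\qquad\mathcal Au=f_1w-f_2c,\qquad\mathcal Bu=f_3c .
\end{equation}
Together with $\mathcal B(\partial_zu)=(\partial_zf_3)c$, this is a first order system without singularities on $X$, in the four unknowns $(c,w,u,\partial_zu)$. Its only non-trivial integrability condition is $\mathcal B(f_1w-f_2c)=\mathcal A(f_3c)$, which is \eqref{eq:int}.

Let $(c,w,u)$ be a solution on $D(t)$. Then $c$ is constant and $w$ depends only on $y$. Fix $y_1\in\Omega$ with $|y_1-y_0|<|y_0|$, and expand $u(y_1,z)$ in the basis $(H_n)$. No eigenvalue $n-\lambda$ vanishes, so the fourth equation gives
\[
u(y_1,z)=\sum_l\bigl(w(y_1)-c\,m_l(y_1)\bigr)\,a_l(z).
\]
Since $|a_l|_\rho=(\rho/|p|)^{n_l}\to\infty$, convergence forces $c\,m_l(y_1)\to w(y_1)$. In particular the solution is determined by $c$, and $c\,y_1^{n_l}\to0$. If $|y_0|\ge1$, this gives $c=0$. If $|y_0|<1$, then
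\[
c=1,\qquad w=\sum_jy^{n_j},\qquad u=\sum_{l<j}a_ly^{n_j}
\]
is a solution. It converges on $\{|y|<1\}\times\{|z|<1\}$, because $|a_ly^{n_j}|\le|p|^{-n_{j-1}}|y|^{n_j}$ and $n_j/n_{j-1}\to\infty$. This proves \eqref{eq:jump}, and Theorem \ref{thm:2}. \qed

\medskip
Taking products with disks gives counterexamples in every dimension $d\ge2$. We do not know whether a non-Liouville hypothesis on $\Fs$ can replace condition (a) in residue characteristic $p$.

\subsection{The dual criterion on an open disk}\label{ss:disk}
Let $X$ be the open unit disk with the empty weak triangulation, and let $a\in K$ satisfy $|2a|>1$. Let $\mathscr P$ be the equation of rank $2$ given by $c'=0$, $f'=2azf+c$. Its formal solutions at $0$ are
\[
f=f(0)\exp(az^2)+c\sum_{n\ge0}\frac{(2a)^nz^{2n+1}}{1\cdot3\cdots(2n+1)} .
\]
The first series is even, the second is odd, and neither converges on $X$. So $h^0(X,\mathscr P)=0$. The coordinate $c$ is a horizontal linear form and $\mathscr P^*$ is not trivial, so $h^0(X,\mathscr P^*)=1$. (Equations with these two properties already appear in \cite[\S6]{PP}.)

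The equation $\Fs=\mathscr P\oplus\mathscr P^*$ is self-dual, and $h^0(X,\Fs)=1$. So $i=4$ separates the radii of both $\Fs$ and $\Fs^*$, and $\Fs_{\ge4}\cong\Os_X$ lies in $\mathscr P^*$. A horizontal retraction onto it would give a non-zero horizontal section of $\mathscr P$. Hence $\Fs_{\ge4}$ is not a direct summand, and Theorem \ref{thm:3} fails without condition (a).

\end{document}
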